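\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,a4wide,enumitem,tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textnormal{(\arabic*)}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\Hbar}{\overline{\mathcal H}}
\newcommand{\m}{\mathfrak m}
\newcommand{\hG}{\widehat G}
\newcommand{\hE}{\widehat E}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
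\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\title{Multi-scale differentials over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a twisted differential satisfying the global residue condition can be smoothed in positive and in mixed characteristic, provided that its zeros at the nodes and marked points have order smaller than the residue characteristic. The proof is algebraic. It rests on the observation of Amini, Esteves and Garcez that residue spaces are flat limits of the cycle space of the dual graph. We deduce that the multi-scale compactification of every stratum of holomorphic differentials of genus $g$ is smooth and proper over $\Z[1/(2g-2)!]$, with relative normal crossings boundary, and we give a similar result for meromorphic strata. We also show that the criterion of M\"oller, Ulirsch and Werner for the realizability of tropical canonical divisors of genus $g$ is valid in residue characteristic $p>0$ if and only if $p\geq 2g-3$.
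\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix integers $g,n\geq 0$ with $2g-2+n>0$, and a tuple of integers $\mu=(m_1,\dots,m_n)$ whose sum is at most $2g-2$. Put
\[
\delta\coloneqq 2g-2-\sum_i m_i \qquad\text{and}\qquad N\coloneqq \delta+\sum_{m_i>0}m_i .
\]
A rational differential on a smooth curve of genus $g$ with marked points $z_1,\dots,z_n$ has \emph{type $\mu$} if it has order $m_i$ at $z_i$ and is regular elsewhere. It then has $\delta$ further zeros, counted with multiplicity, which we call \emph{free}. The case $\delta=0$ gives the strata of differentials, and the case $n=0$ gives the Hodge bundle. If no $m_i$ is negative, then $N=2g-2$.

Let $k$ be an algebraically closed field of characteristic $p\geq0$. Let $X$ be a connected projective nodal curve of genus $g$ over $k$, with distinct smooth marked points $z_1,\dots,z_n$ and dual graph $G=(V,E)$. For $v\in V$, let $X_v$ be the normalization of the corresponding component, and $g_v$ its genus. A \emph{level function} is a surjection $h\colon V\to[r]\coloneqq\{1,\dots,r\}$; we picture level $1$ at the top. We name the two branches of a node $e\in E$ as $e^+$ and $e^-$, use the same symbols for the vertices carrying them, and arrange that $h(e^+)\leq h(e^-)$. We set $h(e)\coloneqq h(e^-)$. The edge $e$ is \emph{horizontal} if $h(e^+)=h(e^-)$, and \emph{vertical} otherwise.

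A \emph{twisted differential of type $\mu$} on $(X,h)$ is a collection $\eta=(\eta_v)_{v\in V}$ of nonzero rational differentials on the $X_v$, regular away from the nodes and the marked points, with the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item \emph{Prescribed orders.} The order of $\eta$ at $z_i$ is $m_i$.
\item \emph{Matching orders.} For each $e\in E$ there is an integer $\kappa_e\geq 0$, positive exactly when $e$ is vertical, such that
\[
\ord_{e^+}\eta=\kappa_e-1\qquad\text{and}\qquad \ord_{e^-}\eta=-\kappa_e-1.
\]
\item \emph{Matching residues.} For each horizontal edge $e$, we have $\Res_{e^+}\eta+\Res_{e^-}\eta=0$.
\end{enumerate}
We call $(G,(g_v),h,(\kappa_e))$ the \emph{enhanced level graph} of $\eta$. We say that $\eta$ satisfies the \emph{global residue condition} if
\begin{equation}\tag{GRC}
\sum_{e^+\in\Xi,\ h(e)=j}\Res_{e^-}\eta=0
\end{equation}
for each $j\in[r]$ and each connected component $\Xi$ of the subgraph induced on the vertices of level $<j$ that carries no $z_i$ with $m_i<0$.

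Let $Z_v$ be the part of the zero divisor of $\eta_v$ supported at the marked points and the branches of nodes. We call $\eta$ \emph{tame} if, for every $v\in V$,
\begin{equation}\label{eq:tame}
\bigl\{\varphi\in H^0(X_v,\cO(Z_v))\bigm| d\varphi=0\bigr\}=k.
\end{equation}
This always holds when $p=0$. When $p>0$, a function with zero derivative is a $p$-th power. So $\eta$ is tame as soon as all the coefficients of the $Z_v$ are smaller than $p$. We will see that this is automatic for $p>N$.

Throughout, $K$ is an algebraically closed field, complete for a nontrivial real valuation $\val$, with valuation ring $\cO_K$ and residue field $k$. Its characteristic may be $0$ or $p$. Our first result is a smoothing theorem.

\begin{thm}\label{thm:smoothing}
Let $\eta$ be a tame twisted differential of type $\mu$ on $(X,h)$ satisfying \textnormal{(GRC)}. Let $c_1,\dots,c_r\in K^\times$ have strictly increasing valuations, and let $\ell_e\in\val(K^\times)$, for $e\in E$, be positive numbers with
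\[
\kappa_e\ell_e=\val(c_{h(e^-)})-\val(c_{h(e^+)}).
\]
Then there is a pointed nodal curve over $\cO_K$ with special fiber $X$, smooth generic fiber, and thickness $\ell_e$ at each node $e$, together with a differential $\omega$ of type $\mu$ on the generic fiber such that $\omega/c_{h(v)}$ reduces to $\eta_v$ for each $v\in V$.
\end{thm}

Suppose now that $\delta=0$. Let $\cH(\mu)$ be the stack over $\Z$ of smooth pointed curves with a differential of type $\mu$ up to scale. It is open in the proper stack $\PP\cQ(\mu)$ of logarithmic rubber differentials of Marcus and Wise \cite{MW}, which we recall in Section~\ref{sec:stack}. A geometric point of $\PP\cQ(\mu)$ determines a twisted differential, up to one scalar on each level. Let $\Hbar(\mu)$ be the schematic closure of $\cH(\mu)$ in $\PP\cQ(\mu)$. By \cite[Thm.~1.1]{CGHMS}, its complex fiber is the multi-scale compactification of \cite{BCGGM19}.

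\begin{thm}\label{thm:stack}
Let $\delta=0$. Over $\Z[1/N!]$, the stack $\Hbar(\mu)$ is smooth and proper, and the complement of $\cH(\mu)$ is a relative normal crossings divisor. Its geometric points over $\Z[1/N!]$ are exactly the points of $\PP\cQ(\mu)$ that satisfy \textnormal{(GRC)}.
\end{thm}

Both theorems fail for $g=1$ and $\mu=(p,-p)$ if we drop tameness, or allow the prime $p=N$; see Section~\ref{sec:example}.

Our third result concerns the case $n=0$. Let $\Gamma$ be a stable tropical curve of genus $g\geq 2$, and let $D=K_\Gamma+\dv(f)$ be an effective divisor in its canonical linear system. Here $\dv(f)$ records the sums of the outgoing slopes of $f$. Subdividing the stable model of $\Gamma$ at the support of $D$ gives a graph $G$, on whose edges $f$ is linear. We order the vertices by decreasing value of $f$, and let $\kappa_e$ be the absolute value of the slope on $e$. This defines the enhanced level graph of $(\Gamma,D)$. A vertex $v$ is \emph{inconvenient} if $g_v=0$, no horizontal edge is incident to $v$, and some edge $e$ with $e^+=v$ has $\kappa_e$ larger than the sum of the $\kappa_{e'}$ over the edges $e'$ going up from $v$. Consider the following two conditions.
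\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Each inconvenient vertex $v$ lies on a simple cycle along which $f\geq f(v)$.
\item\label{C2} Each horizontal edge $e$ lies on a simple cycle along which $f\geq f(e)$.
\end{enumerate}
The pair $(\Gamma,D)$ is \emph{realizable over $K$} if there is a smooth curve over $K$ with minimal skeleton $\Gamma$ and an effective canonical divisor that specializes to $D$. M\"oller, Ulirsch and Werner \cite[Thm.~1]{MUW} proved that $(\Gamma,D)$ is realizable over some field of residue characteristic zero if and only if \ref{C1} and \ref{C2} hold.

\begin{thm}\label{thm:tropical}
Let $g\geq2$ and let $p$ be a prime.
\begin{enumerate}
\item Suppose $p\geq 2g-3$, and let $K$ have residue characteristic $p$. A pair $(\Gamma,D)$ of genus $g$, with the edge lengths of $G$ in $\val(K^\times)$, is realizable over $K$ if and only if it satisfies \ref{C1} and \ref{C2}.
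\item Suppose $p\leq 2g-4$. There is a pair $(\Gamma,D)$ of genus $g$, with integer edge lengths, that satisfies \ref{C1} and \ref{C2} and is not realizable over any field of residue characteristic $p$.
\end{enumerate}
\end{thm}

To prove Theorem~\ref{thm:smoothing}, we deform the residues first and the curve afterwards. The residues of a deformation of $\eta$ satisfy one linear equation for each vertex, with coefficients that depend on the smoothing parameters. The rank of this system can drop on the special fiber. Amini, Esteves and Garcez \cite[Thm.~6.1]{AEG} discovered that the global residue conditions are exactly the equations gained in the limit: the residue space of a level graph is the limit of torus translates of the cycle space. In Section~\ref{sec:residues} we prove a form of their theorem over an arbitrary local ring, with one parameter for each pair of consecutive levels. It shows that a residue vector satisfying (GRC) is unobstructed.

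We then show, in Sections~\ref{sec:deformations} and~\ref{sec:lifting}, that the residues are the only obstruction. We lift $\eta$ while allowing a pole at one auxiliary point of each component. Tameness lets us make the polar parts exact, and an exact polar part disappears when the disc around the point is glued back in a different way. No normal form for differentials near the nodes is needed, and this is why the argument works in characteristic $p$. The other two theorems are deduced in Sections~\ref{sec:stack} and~\ref{sec:tropical}.

\subsection{Degenerations of differentials and the characteristic}

The global residue condition is due to Bainbridge, Chen, Gendron, Grushevsky and M\"oller. Over $\mathbb C$, they proved that it characterizes smoothable twisted differentials \cite{BCGGM18}, and they constructed the smooth multi-scale compactification \cite{BCGGM19}. Their methods are plumbing and flat geometry. Temkin and Tyomkin \cite{TT} gave a non-Archimedean proof of the smoothing theorem in residue characteristic zero. Their residue function, with values in $K$, is the forerunner of the residue vectors used here. Their proof depends on a normal form for differentials on annuli, which fails in residue characteristic $p$.

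Three questions were left open by this work. M\"oller, Ulirsch and Werner ask, in the introduction to \cite{MUW}, for algebraic proofs of their theorem and of that of \cite{BCGGM18} which extend to other characteristics. Temkin and Tyomkin ask, at the end of the introduction to \cite{TT}, what happens to the lifting theorem in residue characteristic $p$. Chen, Grushevsky, Holmes, M\"oller and Schmitt \cite[\S1.1]{CGHMS} ask whether the smoothness of the multi-scale space and its normal crossings boundary can be obtained directly from the logarithmic description. The lack of results on tropical canonical divisors in residue characteristic $p$ is noted again in \cite{CDI}.

Theorem~\ref{thm:stack} answers the third question. Theorem~\ref{thm:smoothing} answers the second for tame differentials, hence for all differentials when $p>N$. Together with Theorem~\ref{thm:tropical}, it answers the first as far as the statements remain true: the smoothing theorem extends with an algebraic proof, and we find exactly the primes to which the realizability criterion extends. We do not determine the realizable divisors for $p\leq 2g-4$. Also, our proof that the realizable divisors are the same in characteristics $0$ and $p\geq 2g-3$ is algebraic, but we rely on \cite{MUW} for their description by \ref{C1} and \ref{C2}.

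Some of the tools are classical. Regluing a disc is the algebraic form of a Schiffer variation. The use of Serre duality in Lemma~\ref{lem:tails} is close to the deformation-theoretic proofs of the smoothness of open strata, as in \cite{Pol}. The deformation theory of exact differentials in characteristic $p$, a different moduli problem, is studied by Hippold \cite{Hip}.

\section{Residue modules}\label{sec:residues}

If some $m_i$ is negative, we enlarge $G$ as in \cite{CMZ}. We add a vertex $\infty$ of level $0$ and, for each $i$ with $m_i<0$, an edge $e$ with $e^+=\infty$ and $e^-=z_i$. Let $\hG$ be the resulting graph and $\hE$ its edge set. If no $m_i$ is negative, put $\hG=G$. Denote by $\hG_{<j}$ and $\hG_{\leq j}$ the subgraphs induced on the vertices of level $<j$ and $\leq j$. The edges of $\hG_{\le j}$ are those with $h(e)\leq j$.

Let $A$ be a ring and $\lambda_1,\dots,\lambda_{r-1}\in A$. For $1\leq i\leq j\leq r$, put $\lambda_{i,j}\coloneqq\lambda_i\cdots\lambda_{j-1}$, so that $\lambda_{j,j}=1$. We define two families of linear forms on $A^{\hE}$. For $v\in V$, let
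\[
\partial_v(\psi)\coloneqq\sum_{e^-=v}\psi_e-\sum_{e^+=v}\lambda_{h(v),h(e)}\,\psi_e .
\]
For $j\in[r]$ and a connected component $\Xi$ of $\hG_{<j}$ not containing $\infty$, let
\[
\gamma_{j,\Xi}(\psi)\coloneqq\sum_{e^+\in\Xi,\ e^-\notin\Xi}\lambda_{j,h(e)}\,\psi_e .
\]
The edges in the last sum have $h(e)\geq j$. When all the $\lambda_i$ vanish, the equations $\gamma_{j,\Xi}=0$ are those of (GRC). An edge with $e^-\in\Xi$ also has $e^+\in\Xi$, and therefore
\begin{equation}\label{eq:torsion}
\sum_{v\in\Xi}\lambda_{1,h(v)}\,\partial_v=-\lambda_{1,j}\,\gamma_{j,\Xi}.
\end{equation}
The \emph{residue module} $\cG(A)\subseteq A^{\hE}$ is the common kernel of all the $\partial_v$ and $\gamma_{j,\Xi}$.

Choose a spanning tree $T$ of $\hG$ whose intersection with each $\hG_{\leq j}$ is a maximal forest of $\hG_{\leq j}$. Such a tree is obtained by adding edges greedily, in increasing order of level. Let $F\coloneqq\hE\smallsetminus T$.

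\begin{prop}\label{prop:free}
Let $A$ be a local ring with $\lambda_1,\dots,\lambda_{r-1}$ in its maximal ideal. Then the projection $\cG(A)\to A^F$ is an isomorphism.
\end{prop}

\begin{proof}
For $e\in F$, let $C_e\in\Z^{\hE}$ be the cycle formed by $e$ and edges of $T$, with coefficient $1$ on $e$. By the choice of $T$, it is supported in $\hG_{\leq h(e)}$. Define $\psi^e$, with coordinates in the polynomial ring $\Z[\lambda_1,\dots,\lambda_{r-1}]$, by
\[
\psi^e_{e'}\coloneqq C_e(e')\,\lambda_{h(e'),h(e)}
\]
for $e'$ in the support of $C_e$, and by zero elsewhere. Then $\lambda_{1,h(e')}\psi^e_{e'}=\lambda_{1,h(e)}C_e(e')$ for every $e'$. Since $C_e$ is a cycle, we get $\lambda_{1,h(v)}\partial_v(\psi^e)=0$. The polynomial ring is a domain, so $\partial_v(\psi^e)=0$, and then $\gamma_{j,\Xi}(\psi^e)=0$ by \eqref{eq:torsion}. The images of the $\psi^e$ in $\cG(A)$ project to the standard basis of $A^F$. This proves surjectivity.

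For injectivity, we must show that the matrix of the forms $\partial_v$ and $\gamma_{j,\Xi}$, restricted to $A^T$, is injective. It is enough to do so over the residue field, for then a maximal minor is a unit. So assume that $A$ is a field and all the $\lambda_i$ vanish, and let $\psi\in\cG(A)$ be supported on $T$.

Fix $j\in[r]$, and contract each connected component of $\hG_{<j}$ inside $\hG_{\leq j}$. The edges of the resulting graph are those of level $j$. The equations $\partial_v=0$, for $h(v)=j$, and $\gamma_{j,\Xi}=0$ say that $\psi$ is a flow on this graph, conserved at each vertex except possibly the image of $\infty$. The edges of $T$ of level $j$ form a forest in it, because $T$ spans each contracted component. A nonempty forest without isolated vertices has at least two leaves. Hence $\psi$ vanishes on the edges of level $j$.
\end{proof}

\begin{remark}
When there are no marked poles, the case of a field recovers the dimension formula \cite[Thm.~1.1]{AEG}, and the case where the $\lambda_j$ are powers of one variable recovers the limit in \cite[Thm.~6.1]{AEG} for the trivial coarsening. We will need rings with nilpotents and rings of mixed characteristic.
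\end{remark}

\section{Deformations of twisted differentials}\label{sec:deformations}

We fix a twisted differential $\eta$ on $(X,h)$ in this section and the next.

\subsection{Parameters}
Let $\Lambda=k$ if $p=0$, and let $\Lambda$ be the ring of Witt vectors of $k$ otherwise. Put
\[
P\coloneqq\Lambda[[\,t_1,\dots,t_{r-1},\ s_e \ (e\text{ horizontal})\,]].
\]
For $1\leq j<r$, let $a_j$ be the least common multiple of the $\kappa_e$ over the edges with $h(e^+)\leq j<h(e^-)$. There is such an edge since $G$ is connected. We define elements of $P$ by
\begin{equation}\label{eq:parameters}
\lambda_j\coloneqq t_j^{a_j},\qquad\qquad s_e\coloneqq\prod_{j=h(e^+)}^{h(e^-)-1}t_j^{a_j/\kappa_e}\quad\text{for $e$ vertical}.
\end{equation}
Then $s_e^{\kappa_e}=\lambda_{h(e^+),h(e)}$ for every $e\in E$. A \emph{test ring} is an Artin local $P$-algebra with residue field $k$. A surjection $A'\to A$ of test rings is \emph{small} if its kernel is generated by an element $\epsilon\neq0$ with $\epsilon\,\m_{A'}=0$.

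\subsection{Framed curves}
At each node $e$, choose formal coordinates $x$ on the branch $e^+$ and $y$ on the branch $e^-$ such that the units
\begin{equation}\label{eq:leading}
\eta_{e^+}\Big/\Bigl(x^{\kappa_e}\frac{dx}{x}\Bigr)\qquad\text{and}\qquad \eta_{e^-}\Big/\Bigl(-y^{-\kappa_e}\frac{dy}{y}\Bigr)
\end{equation}
have the same constant term. For a horizontal edge this is (T3). For a vertical edge it is achieved by rescaling $y$.

A \emph{framed curve} over a test ring $A$ is a flat deformation $\cX$ of the pointed curve $X$ over $A$, with isomorphisms
\[
\widehat\cO_{\cX,e}\simeq A[[x,y]]/(xy-s_e)\qquad\text{for all } e\in E
\]
that lift the chosen coordinates. Any deformations of the nodes extend to a deformation of the curve, compatibly with a given deformation over a quotient ring \cite[\S1]{DM}. Thus framed curves lift along small surjections.

The complement of the nodes in $\cX$ is a disjoint union of smooth curves $\cX_v^\circ$. Since $s_e$ is nilpotent, the punctured formal neighborhood of $e$ is the disjoint union of $\Spec A((x))$ and $\Spec A((y))$. We define a line bundle $\cL$ on $\cX$ by formal gluing. On $\cX_v^\circ$ it is $\omega_{\cX/A}(-\sum m_iz_i)$. On the formal neighborhood of $e$ it is free on a generator $\theta_e$, which is identified with
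\[
x^{\kappa_e}\frac{dx}{x}\ \text{ over }A((x)),\qquad\text{and with}\qquad -y^{-\kappa_e}\frac{dy}{y}\ \text{ over }A((y)).
\]
This construction commutes with base change. A section $\sigma$ of $\cL$ restricts to a differential $\sigma_v$ on each $\cX_v^\circ$.

Denote by $L$ the line bundle obtained for $A=k$. A section of $L$ is a collection of differentials on the $X_v$, regular away from the nodes and the marked points, whose orders at these points are at least those of $\eta$, and whose \emph{leading coefficients}, the constant terms formed as in \eqref{eq:leading}, agree at each node. In particular, $\eta$ is a section of $L$. It vanishes at no node and no marked point.

A \emph{deformation of $\eta$} over $A$ is a framed curve together with a global section of $\cL$ that reduces to $\eta$.

\subsection{Residue vectors}
Let $Q$ be a finite set of smooth unmarked points of $X$, and let $\sigma$ be a section of $\cL$ over $\cX\smallsetminus Q$. Its \emph{residue vector} $\res(\sigma)\in A^{\hE}$ has coordinates $\Res_{e^-}\sigma$. For a node, this is the residue of the expansion of $\sigma$ in $A((y))\,dy$. For an edge joined to $\infty$, it is the residue at the marked pole.

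\begin{lemma}\label{lem:residue}
For each $v\in V$, we have
\[
\partial_v(\res\sigma)+\sum_{q\in Q\cap X_v}\Res_q\sigma_v=0 .
\]
In particular, the residue vector of a deformation of $\eta$ is killed by all the $\partial_v$.
\end{lemma}

\begin{proof}
Near a node $e$, write $\sigma=\bigl(\sum_{i\geq0}b_iy^i+\sum_{i>0}b_i'x^i\bigr)\theta_e$. Substituting $x=s_e/y$ gives $\Res_{e^-}\sigma=-b_{\kappa_e}$. Substituting $y=s_e/x$ gives $\Res_{e^+}\sigma=s_e^{\kappa_e}b_{\kappa_e}$. Therefore
\[
\Res_{e^+}\sigma=-\lambda_{h(e^+),h(e)}\Res_{e^-}\sigma .
\]
Now fill in the punctures of $\cX_v^\circ$ with the discs given by $A[[x]]$ and $A[[y]]$. We obtain a smooth projective curve over $A$, on which $\sigma_v$ is a meromorphic differential. The formula is the residue theorem for this curve; see \cite[App.~B]{Con} for residues over Artin rings.
\end{proof}

\section{Lifting and proof of Theorem~\ref{thm:smoothing}}\label{sec:lifting}

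The next proposition says that a tame twisted differential can be deformed as far as its residue vector can.

\begin{prop}\label{prop:lifting}
Assume that $\eta$ is tame. Let $A'\to A$ be a small surjection of test rings, and $(\cX,\eta_A)$ a deformation of $\eta$ over $A$. Let $\cX'$ be a framed curve over $A'$ lifting $\cX$, and let $\psi'\in (A')^{\hE}$ be a lift of $\res(\eta_A)$ with $\partial_v(\psi')=0$ for all $v\in V$.

Then $(\cX,\eta_A)$ lifts to a deformation $(\cX'',\eta'')$ over $A'$ with $\res(\eta'')=\psi'$. Moreover, $\cX''$ can be chosen to agree with $\cX'$ away from finitely many smooth unmarked points.
\end{prop}

Tameness enters through the following lemma.

\begin{lemma}\label{lem:tails}
Let $C$ be a smooth connected projective curve over $k$, and $Z$ an effective divisor such that every $\varphi\in H^0(C,\cO(Z))$ with $d\varphi=0$ is constant. Let $q\in C$ be a point outside $Z$, with formal coordinate $w$. For each $\sigma\in k((w))\,dw$ with zero residue, there are $\alpha\in H^0(C\smallsetminus q,\omega_C(-Z))$ and $u\in k((w))$ such that
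\[
\sigma+\alpha-du\in k[[w]]\,dw.
\]
\end{lemma}

We first derive the proposition from the lemma.

\begin{proof}[Proof of Proposition~\ref{prop:lifting}]
Let $\epsilon$ generate the kernel of $A'\to A$. Choose a smooth unmarked point $q_v$ on each component, and a formal coordinate $w$ on $\cX'$ at each $q_v$. Let $Q$ be the set of these points. Since $\cX'\smallsetminus Q$ is affine, $\eta_A$ lifts to a section $\widetilde\eta$ of $\cL$ over $\cX'\smallsetminus Q$. We may change this lift by $\epsilon\alpha$, for any $\alpha\in H^0(X\smallsetminus Q,L)$. Write
\[
\res(\widetilde\eta)=\psi'-\epsilon\rho\qquad\text{and}\qquad \widetilde\eta_v=\phi_v(w)\,dw+\epsilon\sigma_v\ \text{ at }q_v,
\]
with $\rho\in k^{\hE}$, $\phi_v\in A'[[w]]$ and $\sigma_v\in k((w))\,dw$. Let $\bar\partial_v$ be the reduction of $\partial_v$ modulo $\m_{A'}$. Lemma~\ref{lem:residue} and the hypothesis $\partial_v(\psi')=0$ give
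\begin{equation}\label{eq:defect}
\Res_{q_v}\sigma_v=\bar\partial_v(\rho).
\end{equation}

\smallskip
\emph{Step 1. Making the polar parts exact.} We construct $\alpha\in H^0(X\smallsetminus Q,L)$ with $\res(\alpha)=\rho$, such that each $\sigma_v+\alpha_v$ is the sum of a regular form and an exact form at $q_v$. We proceed by increasing level. Let $v\in V$, and suppose that $\alpha$ has been defined on the levels $<h(v)$.

On the affine curve $X_v\smallsetminus q_v$, we may prescribe finitely many Laurent coefficients of a differential at finitely many points, and keep it regular elsewhere. We can thus choose $\alpha_v^1$, regular away from $q_v$, the marked points and the branches of nodes, such that:
\begin{itemize}
\item its orders at the marked points and the branches are at least those of $\eta_v$;
\item its residue at $e^-$ is $\rho_e$, for each $e\in\hE$ with $e^-=v$;
\item its residue at $e^+$ is $-\rho_e$, for each horizontal $e$ with $e^+=v$;
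\item its leading coefficient at $e^-$ equals that of $\alpha$ at $e^+$, for each vertical $e\in E$ with $e^-=v$.
\end{itemize}
The second and fourth conditions concern different coefficients, because $\kappa_e\geq1$ for a vertical edge. By the residue theorem on $X_v$, the residue of $\alpha_v^1$ at $q_v$ is $-\bar\partial_v(\rho)$. By \eqref{eq:defect}, the form $\sigma_v+\alpha_v^1$ has zero residue at $q_v$.

Lemma~\ref{lem:tails} now gives $\alpha_v^2\in H^0(X_v\smallsetminus q_v,\omega_{X_v}(-Z_v))$ and $u_v\in k((w))$ such that $\sigma_v+\alpha_v^1+\alpha_v^2-du_v$ is regular at $q_v$. Set $\alpha_v\coloneqq\alpha_v^1+\alpha_v^2$. The form $\alpha_v^2$ vanishes along $Z_v$ and is regular at the poles of $\eta_v$, so $\alpha_v$ still has the four properties above. This completes the construction. The leading coefficients match at the horizontal nodes by the second and third properties, and at the vertical nodes by the fourth. So $\alpha$ is a section of $L$.

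\smallskip
\emph{Step 2. Regluing the discs.} The section $\eta''\coloneqq\widetilde\eta+\epsilon\alpha$ has residue vector $\psi'$. After changing $\phi_v$ by a multiple of $\epsilon$, its expansion at $q_v$ is $\phi_v(w)\,dw+\epsilon\,du_v$. The reduction $\bar\phi_v\in k[[w]]$ is nonzero, because $\eta_v\neq0$. Put
\[
w''\coloneqq w+\epsilon\,u_v/\bar\phi_v\in A'((w)).
\]
The substitution $w\mapsto w''$ is an automorphism of $A'((w))$ which is the identity modulo $\epsilon$. For any $\xi\in k((w))$, Taylor's formula gives
\[
\phi_v(w+\epsilon\xi)\,d(w+\epsilon\xi)=\phi_v(w)\,dw+\epsilon\,d(\bar\phi_v\xi).
\]
Hence $\eta''_v=\phi_v(w'')\,dw''$. Let $\cX''$ be obtained from $\cX'\smallsetminus Q$ by gluing in, at each $q_v$, the disc with ring $A'[[w'']]\subset A'((w))$. This is a framed curve lifting $\cX$, and $\eta''$ is regular on the new discs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tails}]
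The quotient of $k((w))\,dw$ by the sum of $k[[w]]\,dw$ and $H^0(C\smallsetminus q,\omega_C(-Z))$ is $H^1(C,\omega_C(-Z))$. By Serre duality, its linear forms are the maps $\sigma\mapsto\Res_q(\varphi\sigma)$ with $\varphi\in H^0(C,\cO(Z))$. We have $\Res_q(\varphi\,du)=-\Res_q(u\,d\varphi)$. So such a map kills all the exact forms if and only if $d\varphi=0$, that is, if and only if $\varphi$ is constant. It follows that the classes of exact forms make up the kernel of the residue.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smoothing}}
By Lemma~\ref{lem:residue} and (GRC), the vector $\res(\eta)$ lies in $\cG(k)$. By Proposition~\ref{prop:free}, it lifts to some $\psi\in\cG(P)$. Applying Proposition~\ref{prop:lifting} repeatedly, we obtain compatible deformations of $\eta$ over the rings $P/\m_P^i$, with residue vectors the images of $\psi$.

On each of these framed curves, there is a map $\iota\colon\cL\to\omega_{\cX}(-\sum m_iz_i)$ given on $\cX_v^\circ$ by multiplication by $\lambda_{1,h(v)}$. Indeed, the dualizing sheaf is generated at a node $e$ by $dx/x=-dy/y$, and the formula
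\[
\iota(\theta_e)=\lambda_{1,h(e^+)}\,x^{\kappa_e}\frac{dx}{x}
\]
has the required restrictions to both branches, by \eqref{eq:parameters}. The cokernel of $\iota$ is killed by $\lambda_{1,r}$, as we see at the node on multiplying by $y^{\kappa_e}$.

An ample line bundle on $X$ lifts to all orders. By Grothendieck's existence theorem, our formal data come from a pointed nodal curve over $P$, a line bundle $\cL$, a section $\eta_P$ and a map $\iota$. The zero scheme of $\eta_P$ is finite and flat over $P$, and is disjoint from the nodes and the marked points, since this is so on the special fiber.

Since $K$ is complete and algebraically closed, there is a local homomorphism $\Lambda\to\cO_K$ inducing the identity on $k$. Extend it to $P$ by sending $t_j$ to an $a_j$-th root of $c_{j+1}/c_j$, and each horizontal $s_e$ to an element of valuation $\ell_e$. By \eqref{eq:parameters}, every $s_e$ then has valuation $\ell_e$. The curve obtained by base change has smooth generic fiber and the required thicknesses. On the generic fiber $\iota$ is an isomorphism, so $\omega\coloneqq c_1\iota(\eta_P)$ has type $\mu$. Finally, $c_1\lambda_{1,j}=c_j$, so $\omega/c_{h(v)}$ reduces to $\eta_v$. \qed

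\subsection{An example}\label{sec:example}
Let $p>0$, $g=1$ and $\mu=(p,-p)$, so that $N=p$. Take for level $1$ an ordinary elliptic curve with a nonzero regular differential. Take for level $2$ a projective line, attached to it at $x=0$, with the differential
\[
\frac{dx}{x^2(x-1)^p}=\frac{dx}{x^2(x^p-1)}
\]
and the marked points $z_1=\infty$ and $z_2=1$. The residue at $x=0$ vanishes, so (GRC) holds. The function $x^p$ violates \eqref{eq:tame}.

This twisted differential has no smoothing over a field $K$ of characteristic $p$. For such a smoothing, $z_1-z_2$ would be a nonzero $p$-torsion point that reduces to the origin, on an elliptic curve with good ordinary reduction. But the connected part of the $p$-torsion of that curve is the group scheme of $p$-th roots of unity, which has no nontrivial point over $K$. So the conclusion of Theorem~\ref{thm:smoothing} fails. That of Theorem~\ref{thm:stack} also fails at $p$, since it would make this point a limit of smooth curves in characteristic $p$.

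\section{The compactification and proof of Theorem~\ref{thm:stack}}\label{sec:stack}

We allow free zeros in this section, as they are needed for Theorem~\ref{thm:tropical}.

\subsection{Rubber differentials}
Let $\cB$ be the algebraic stack over $\Z$ of $n$-pointed nodal curves $X$ of genus $g$, with an effective relative Cartier divisor $D$ of degree $\delta$ disjoint from the nodes and the marked points, such that $\omega_X(\sum z_i+D/\delta)$ is ample. For $\delta=0$ we omit $D$, and $\cB=\overline{\mathcal M}_{g,n}$. Hassett's stack of stable curves with $n$ points of weight $1$ and $\delta$ points of weight $1/\delta$ is proper over $\Z$ \cite[Thm.~2.1]{Has} and surjects onto $\cB$. Thus $\cB$ is of finite type and universally closed over $\Z$.

Let $\cQ=\cQ(\mu)$ be the rubber space of the line bundle $\omega_X(-\sum m_iz_i-D)$ on the universal curve over $\cB$, in the sense of \cite{MW} and \cite[\S2]{CGHMS}. It parametrizes objects of $\cB$ equipped with the structure of a logarithmic curve, a piecewise linear function $\beta$ on its tropicalization, and a section of
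\[
\omega_X\Bigl(-\sum m_iz_i\Bigr)\otimes\cO_X(-\beta)
\]
with zero divisor $D$. The function $\beta$ has slope zero on the legs, its values at the vertices are totally ordered, and it satisfies a divisibility condition reflected in \ref{F2} below. We choose signs so that its smallest value is $0$. Let $\PP\cQ$ be the quotient of $\cQ$ by the scaling of the section. We use the following two facts, from \cite[\S\S4--5]{MW} and \cite[\S\S2, 4]{CGHMS}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The stack $\PP\cQ$ is algebraic and proper over $\cB$. (This is local on $\cB$, so one may add auxiliary marked points to make the curves stable.)
\item\label{F2} At a geometric point, let $h$ be the level function defined by $\beta$, and let the $\kappa_e$ be the absolute values of its slopes. The objects of the underlying algebraic stack are those for which the characteristic monoid of the base is freely generated by elements $\bar t_1,\dots,\bar t_{r-1}$ and by the lengths $\bar s_e$ of the horizontal edges, in such a way that $\beta$ equals $\sum_{i<j}a_i\bar t_i$ on level $j$.
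\end{enumerate}

Consider an object of $\cQ$ over an Artin local $\Lambda$-algebra $A$ with residue field $k$. A \emph{splitting} is a choice of lifts of the generators in \ref{F2} to the logarithmic structure of $A$. Their images in $A$ make $A$ a test ring, and the length of each edge $e$ acquires a lift that maps to the element $s_e$ of \eqref{eq:parameters}. At the node $e$, we can choose lifts of the two branch parameters to the logarithmic structure whose product is this lift \cite{Kat}. Their images $x,y$ frame the curve.

The line bundle $\cO(-\beta)$ is the one associated to the torsor of lifts of $\beta$. The splitting provides such a lift on $\cX_v^\circ$, namely the monomial $\lambda_{1,h(v)}$, and one at the node $e$, namely $\lambda_{1,h(e^+)}x^{\kappa_e}=\lambda_{1,h(e^-)}y^{-\kappa_e}$. Here we compute in the groupified logarithmic structure. These trivializations identify $\omega(-\sum m_iz_i)\otimes\cO(-\beta)$ with the line bundle $\cL$ of Section~\ref{sec:deformations}. So the section is a deformation of a twisted differential. Its residue vector depends on the splitting, but not on the choice of $x$ and $y$.

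In particular, a point of $\cQ(k)$ with a splitting gives a twisted differential. Changing the splitting rescales each level, which affects neither tameness nor (GRC). Conversely, let $\eta$ be a twisted differential, with divisor of free zeros $D$, such that $(X,z,D)\in\cB(k)$. Then coordinates as in \eqref{eq:leading} define a point of $\cQ(k)$ that gives $\eta$.

Let $\cH\subseteq\PP\cQ$ be the open substack where the curve is smooth, and $\Hbar$ its schematic closure. By \ref{F1}, the stack $\Hbar$ is of finite type and universally closed over $\Z$, and it is proper if $\delta=0$.

\subsection{Local structure}
Fix a point of $\cQ(k)$ with a splitting, and let $\eta$ be its twisted differential. Let $R$ be the completed local ring of a smooth chart of $\cQ_\Lambda$ at a $k$-point above it, and extend the splitting to $R$. We multiply the chart by a torus, with one coordinate for each generator in \ref{F2}, and twist the splitting by these coordinates. After this, $R$ is a $P$-algebra which is versal for deformations of the point together with its splitting.

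The residue vectors over the rings $R/\m_R^i$ define an element $\psi\in R^{\hE}$, which is killed by the $\partial_v$ by Lemma~\ref{lem:residue}. Choose a lift $\psi^0\in\Lambda^{\hE}$ of $\res(\eta)$. We get a homomorphism of $P$-algebras
\[
S\coloneqq P[[\,\Psi_e-\psi^0_e\ (e\in\hE)\,]]\big/\bigl(\partial_v(\Psi)\bigr)_{v\in V}\longrightarrow R,\qquad \Psi\mapsto\psi .
\]

\begin{prop}\label{prop:model}
If $\eta$ is tame, then $R$ is a formal power series ring over $S$.
\end{prop}

\begin{proof}
By \cite[Prop.~2.5]{Sch}, it is enough to lift an $S$-homomorphism $R\to A$ along a small surjection $A'\to A$ of Artin local $S$-algebras with residue field $k$. The homomorphism gives an object of $\cQ(A)$ with a splitting. Equip $A'$ with the logarithmic structure defined by the images of the $t_j$ and the horizontal $s_e$. Logarithmic curves are unobstructed \cite{Kat}, so ours lifts to a logarithmic curve $\cX'$ over $A'$. The function $\beta$, being a section of the characteristic sheaf, lifts uniquely. Frame $\cX'$ as above.

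Apply Proposition~\ref{prop:lifting}, with $\psi'$ the image of $\Psi$ in $A'$. The curve $\cX''$ differs from $\cX'$ only at smooth unmarked points, near which the logarithmic structure and $\beta$ are pulled back from the base. So both carry over to $\cX''$. Taking for $D$ the zero divisor of $\eta''$, we get an object of $\cQ(A')$ with a splitting. By versality, it is induced by a lift $R\to A'$. This lift sends the $t_j$, the $s_e$ and $\psi$ to the prescribed elements, so it is an $S$-homomorphism.
\end{proof}

Let $\Pi\in P$ be the product of the $t_j$ and of the horizontal $s_e$. The preimage of $\cH$ in $\Spec R$ is the locus where $\Pi$ is invertible. Schematic closure commutes with flat base change. Hence the preimage of $\Hbar$ is $\Spec R/I$, where $I$ is the ideal of elements killed by a power of $\Pi$.

\begin{thm}\label{thm:local}
In every characteristic, the geometric points of $\Hbar$ satisfy \textnormal{(GRC)}. Conversely, a tame point of $\PP\cQ$ satisfying \textnormal{(GRC)} lies in $\Hbar$. At such a point, $I$ is generated by the elements $\gamma_{j,\Xi}(\psi)$, and $R/I$ is a formal power series ring over $P$.
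\end{thm}

\begin{proof}
Let $J\subseteq R$ be the ideal generated by the $\gamma_{j,\Xi}(\psi)$. By \eqref{eq:torsion}, we have $\lambda_{1,j}\gamma_{j,\Xi}(\psi)=0$, and so $J\subseteq I$. If the point lies in $\Hbar$, then $I\subseteq\m_R$. Thus $J\subseteq\m_R$, which is (GRC).

Suppose that $\eta$ is tame and satisfies (GRC). By Proposition~\ref{prop:free}, the quotient of $S$ by the $\gamma_{j,\Xi}(\Psi)$ is the power series ring over $P$ in the variables $\Psi_e-\psi_e^0$, for $e\in F$, since the two rings have the same points in test rings. By Proposition~\ref{prop:model}, the ring $R/J$ is then a power series ring over $P$ as well. It is a domain in which $\Pi\neq0$. Therefore $I\subseteq J$.
\end{proof}

\subsection{Bounding the slopes}

\begin{lemma}\label{lem:bound}
Every point of $\PP\cQ$ of characteristic $p>N$ is tame. If $n=0$, every point of characteristic $p\geq 2g-3$ is tame.
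\end{lemma}

\begin{proof}
Let $e$ be a vertical edge. Let $W$ be the connected component containing $e^-$ of the subgraph induced on the vertices of level $\geq h(e)$, and let $g_W$ be the arithmetic genus of the corresponding subcurve. Let $B$ be the set of edges with exactly one end in $W$. These edges are vertical, have their lower end in $W$, and include $e$. Adding up the degrees of the $\eta_v$ for $v\in W$, we find
\begin{equation}\label{eq:degree}
2g_W-2+\sum_{e'\in B}(\kappa_{e'}+1)=\deg(D|_W)+\sum_{z_i\in W}m_i\leq N.
\end{equation}
Hence $\kappa_e-1\leq N$. Since also $m_i\leq N$, all the coefficients of the $Z_v$ are at most $N$. This proves the first statement.

Let $n=0$, so that $N=\delta=2g-2$. If $g_W\geq1$, then \eqref{eq:degree} gives $\kappa_e\leq 2g-3$. If $g_W=0$, then $|B|\geq2$, because $\omega_X(D/\delta)$ has positive degree on $W$. The second edge contributes at least $2$ to \eqref{eq:degree}, and again $\kappa_e\leq 2g-3$. So the coefficients of the $Z_v$ are at most $2g-4$.
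\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stack}]
We have already noted that $\Hbar$ is proper. By Lemma~\ref{lem:bound}, all the points of $\PP\cQ$ over $\Z[1/N!]$ are tame. Theorem~\ref{thm:local} identifies the points of $\Hbar$ among them. It also shows that, at each such point, a smooth chart of $\Hbar_\Lambda$ has as completed local ring a power series ring over $\Lambda$, in which the $t_j$ and the horizontal $s_e$ are among the variables. The boundary is defined by their product. So $\Hbar$ is smooth, with relative normal crossings boundary.
\end{proof}

\section{Proof of Theorem~\ref{thm:tropical}}\label{sec:tropical}

Let $n=0$ and $g\geq2$. Then $\cH$ is the projectivized Hodge bundle. The enhanced level graph of a twisted differential determines the number of free zeros on $X_v$, which is
\begin{equation}\label{eq:multidegree}
2g_v-2-\sum_{e^+=v}(\kappa_e-1)+\sum_{e^-=v}(\kappa_e+1).
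\end{equation}
For the enhanced level graph of a pair $(\Gamma,D)$, this is the coefficient of $v$ in $K_\Gamma+\dv(f)=D$. In particular, a twisted differential with this graph defines a point of $\cB$, and so comes from a point of $\cQ$.

We say that an enhanced level graph \emph{occurs in characteristic $p$} if it is that of a point of $\PP\cQ$ of characteristic $p$ satisfying (GRC). The twisted differentials with a given graph that satisfy (GRC) are parametrized by a stack of finite type over $\Z$. So a graph that occurs in characteristic $p$ does so over every algebraically closed field of that characteristic.

\begin{prop}\label{prop:realizable}
Let $K$ have residue characteristic $p\geq0$, and let $(\Gamma,D)$ have the edge lengths of $G$ in $\val(K^\times)$. If $(\Gamma,D)$ is realizable over $K$, then its enhanced level graph occurs in characteristic $p$. The converse holds if $p=0$, or if all the slopes satisfy $\kappa_e\leq p$.
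\end{prop}

\begin{proof}
A realization is a $K$-point of $\cH$. As $\Hbar$ is universally closed, the point extends over a valuation ring that dominates $\cO_K$, in an extension of $K$. The underlying object of $\cB$ is the stable model, in Hassett's sense, of the curve with its canonical divisor. Its dual graph is thus $G$, with the given edge lengths, and its divisor has multidegree $D$.

Composing $-\beta$ with the valuation gives a piecewise linear function $f'$ on $\Gamma$. By \eqref{eq:multidegree}, we have $K_\Gamma+\dv(f')=D$, so $f'-f$ is constant. The $t_j$ have positive valuation, so $f'$ orders the vertices as the level function does. Hence the closed point has the enhanced level graph of $(\Gamma,D)$. It satisfies (GRC) by Theorem~\ref{thm:local}.

Conversely, let $\eta$ be a twisted differential over $k$ with this graph that satisfies (GRC). The hypothesis makes it tame. Normalize $f$ to have maximum $0$, and choose $c_j\in K^\times$ whose valuation is the value of $-f$ on level $j$. Theorem~\ref{thm:smoothing}, applied with the edge lengths of $G$, gives a curve with skeleton $\Gamma$ and a regular differential. The zeros of this differential specialize to the free zeros of $\eta$, so its divisor specializes to $D$.
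\end{proof}

\begin{prop}\label{prop:transfer}
Let $p\geq2g-3$ be a prime. An enhanced level graph occurs in characteristic $p$ if and only if it occurs in characteristic $0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:bound} and Theorem~\ref{thm:local}, in both characteristics the points satisfying (GRC) are exactly those of $\Hbar$. For each geometric point of $\Hbar$ of characteristic $p$, we have a flat map $\Spec R/I\to\Hbar$, where $R/I$ is a power series ring over $P$. The images of these maps contain all the points of characteristic $p$. They also contain all the points of characteristic $0$. Indeed, each of these specializes to a point of characteristic $p$, since $\Hbar$ is universally closed over $\Z$, and generizations lift along flat maps.

At a point of $\Spec R/I$, the enhanced level graph is obtained from that of the closed point by contracting the edges with $s_e\neq0$ and merging the levels $j$ and $j+1$ whenever $t_j\neq0$. It therefore depends only on which of the variables of $P$ vanish. In a power series ring over the Witt vectors, each such pattern of vanishing is attained both in characteristic $0$ and in characteristic $p$.
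\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tropical}]
(1) By \cite[Thm.~1]{MUW}, Conditions \ref{C1} and \ref{C2} hold if and only if $(\Gamma,D)$ is realizable over some field of residue characteristic $0$. We may take this field to be complete and algebraically closed, with value group $\mathbb R$. By Proposition~\ref{prop:realizable}, the conditions thus hold if and only if the enhanced level graph occurs in characteristic $0$. By Proposition~\ref{prop:transfer}, this is equivalent to its occurring in characteristic $p$.

The estimate in the proof of Lemma~\ref{lem:bound} uses only \eqref{eq:multidegree} and stability, so it gives $\kappa_e\leq 2g-3\leq p$ for the slopes of $f$. We conclude by applying Proposition~\ref{prop:realizable} to $K$.

\smallskip
(2) Here $g\geq3$. Let $\Gamma$ be the tree in Figure~\ref{fig:star}, with all edges of length one. Its central vertex $v$ has genus $0$, and its leaves $u_1,u_2,u_3$ have genera $1$, $g-2$ and $1$. Let $f$ have outgoing slopes $1$, $p-1$ and $-p$ at $v$, in the directions of $u_1$, $u_2$ and $u_3$. Then
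\[
D=K_\Gamma+\dv(f)=v+(2g-4-p)\,u_2+(p+1)\,u_3
\]
is effective, because $p\leq 2g-4$. There is no horizontal edge. The vertex $v$ is not inconvenient, since $p=1+(p-1)$. So \ref{C1} and \ref{C2} hold.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[line width=0.4mm] (0,0)--(-1.2,1) node[midway,below left]{$1$};
\draw[line width=0.4mm] (0,0)--(1.2,1.4) node[midway,below right]{$p-1$};
\draw[line width=0.4mm] (0,0)--(0,-1.3) node[midway,right]{$p$};
\filldraw (0,0) circle (0.7mm) node[below left]{$v$};
\filldraw (-1.2,1) circle (0.7mm) node[above]{$u_1$};
\filldraw (1.2,1.4) circle (0.7mm) node[above]{$u_2$};
\filldraw (0,-1.3) circle (0.7mm) node[below]{$u_3$};
\end{tikzpicture}
\caption{An enhanced level graph that occurs in characteristic $0$ and not in characteristic $p$. The edges are labeled by $\kappa_e$.}
\label{fig:star}
\end{figure}

Suppose that $\eta$ is a twisted differential with this graph in characteristic $p$. Choose a coordinate $x$ on $X_v\simeq\PP^1$ that places the nodes toward $u_1,u_2,u_3$ at $0,1,\infty$. The orders of $\eta_v$ at these points are $-2$, $-p$ and $p-1$. Hence
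\[
\eta_v=\frac{(ax+b)\,dx}{x^2(x-1)^p}=\frac{(ax+b)\,dx}{x^2(x^p-1)}\qquad\text{with }a\neq0 .
\]
Its residue at $x=0$ is $-a$. But (GRC), applied with $j=h(v)$ and $\Xi=\{u_1\}$, requires this residue to vanish. So the graph does not occur in characteristic $p$. By Proposition~\ref{prop:realizable}, the pair $(\Gamma,D)$ is not realizable over any field of residue characteristic $p$.
\end{proof}

\end{document}
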